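\documentclass{llncs}

\usepackage{amsfonts}
\usepackage{amsmath}

\DeclareMathOperator{\Set}{set}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathrel{\mathsf R}}
\newcommand{\RR}{\mathsf R}
\newcommand{\wI}{w_{\mathcal I}}
\newcommand{\WI}{W_{\mathcal I}}
\newcommand{\zero}{\overline{0}}
\newcommand{\one}{\overline{1}}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\Dis}{\textsc{Disambiguation}}

\title{On the Correctness of Weighted Disambiguation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the disambiguation algorithm of Mohri and
Riley is correct: it turns every $\RR$-pre-disambiguable weighted
automaton into an equivalent unambiguous one. The algorithm, the class
of semirings and the class of relations $\RR$ are unchanged. The
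original proof follows the transition removals one at a time and uses
an infinite descent to show that no string is lost. We instead exhibit,
for each accepted string, a path that no removal can affect: the one
whose states are least when read from the end. The same idea shows that
each removal can be decided from the transition alone. We also include
short proofs of the two sufficient conditions for termination over the
tropical semiring.
\end{abstract}

\section{Introduction}

Weighted automata represent the competing hypotheses of speech
recognizers, translation systems and many other statistical models. The
weight of a string is a sum over all the paths that accept it, so the
best path need not carry the best string. This difficulty disappears if
the automaton is \emph{unambiguous}, that is, if no string has two
accepting paths.

Weighted determinization \cite{Mohri1997} produces an unambiguous
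automaton when it halts, but its output can be far larger than
necessary. Mohri and Riley \cite{MR2014,MR2017} introduced an algorithm
aimed directly at unambiguity. Its first stage,
\emph{pre-disambiguation}, builds an automaton in which each accepting
path carries the full weight of its label. Its second stage goes through
lists of competing transitions and removes transitions greedily. Their
main theorem states that the result is unambiguous and equivalent to the
input whenever the first stage terminates.

The delicate point is that the second stage loses no string: a
transition removed because it is redundant for one string is also used
by other strings. The proof in \cite{MR2014} rests on an exchange lemma
and on an induction along a list, each step of which contains an
infinite descent through earlier removals. It treats one list and then
remarks that the argument extends to several.\footnote{Statement numbers
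and comments on the original proof refer to the arXiv version of
\cite{MR2014}. We have not compared our proof with the texts of
\cite{MR2017} and \cite{SU2021}.}

This paper gives a proof that does not follow the removals at all.
Given an accepted string, take the least final state it reaches, then
the least reachable predecessor of that state, and so on back to an
initial state. A transition of the corresponding path could only be
removed in favor of a smaller predecessor, and there is none. This
argument replaces the exchange lemma, the induction and the descent, and
it handles all lists at once. The only other ingredient is one
computation describing the transitions built by the first stage. No
result of \cite{MR2014} is assumed.

Selecting a lexicographically least path is a classical idea. It goes
back at least to Eilenberg's cross-section theorem \cite{Eilenberg1974},
and Sakarovitch and de Souza \cite{SdS2010} developed it into a general
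tool. Almagor, Arbel and Sheinvald \cite{AAS2026} use the same backward
selection, among runs of minimal weight, in their own construction for
min-plus automata. For unweighted automata and the complete relation,
pre-disambiguation is Sch\"utzenberger's covering
\cite{Sakarovitch1998}. The weight invariant of
Section~\ref{sec:predis} is due to Mohri and Riley, as is the
observation that a state records its competitors. Our contribution is to
show that their greedy procedure performs a lexicographic selection, and
to obtain their theorem directly from that fact.

Stier and Ulbricht \cite{SU2021} carried the approach of \cite{MR2014}
over to trees. Cari, Mu\~noz and Riveros \cite{CMR2026}, building on
Weber and Klemm \cite{WK1995}, recently gave a simple disambiguation
method that partitions subsets of states and extends to weighted
automata. It is a different algorithm, with no removal stage. They also
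give a counterexample to an earlier unweighted algorithm of Mohri
\cite{Mohri2013}, which removes transitions in the course of a
traversal. The algorithm studied here sorts its lists, and
Remark~\ref{rem:order} shows that this matters.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:predis}
recalls pre-disambiguation and describes the paths of its result.
Section~\ref{sec:dis} recalls the removal stage and completes the proof
of the main theorem. Section~\ref{sec:sufficient}, on which that proof
does not depend, treats termination; its proofs are in the appendix.

\section{Preliminaries}
\label{sec:prelim}

Weights lie in a semiring $(\mathbb S,\oplus,\otimes,\zero,\one)$, not
necessarily commutative. In \cite{MR2014} the semiring is taken to be
weakly left divisible and cancellative in order to have the following
property, which is all we use: if $m=u\oplus v\neq\zero$, there is
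exactly one $z$ with $u=m\otimes z$. This \emph{quotient} is written
$m^{-1}\otimes u$.

A weighted finite automaton (WFA) $A=(\Sigma,Q,I,F,E,\lambda,\rho)$ has
a finite alphabet $\Sigma$, a finite state set $Q$, initial and final
states $I,F\subseteq Q$ with weights $\lambda\colon I\to\mathbb S$ and
$\rho\colon F\to\mathbb S$, and a finite multiset $E$ of transitions in
$Q\times\Sigma\times\mathbb S\times Q$. We fix a total order on $Q$. The
empty string is $\e$.

The weight $w[\pi]$ of a path $\pi$ is the product of its transition
weights. If $\pi$ starts at $p\in I$, we put
$\wI[\pi]=\lambda(p)\otimes w[\pi]$. For $U,V\subseteq Q$ and
$x\in\Sigma^*$, let $\delta(U,x)$ be the set of states reached from $U$
by paths labeled $x$. Let $W(U,x,V)$ be the sum of $w[\pi]$ over the
paths labeled $x$ from $U$ to $V$, and $\WI(x,V)$ the sum of $\wI[\pi]$
over those from $I$ to $V$. Braces around singletons are omitted. A path
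from $I$ to $F$ is \emph{accepting}, and
\[
A(x)=\bigoplus_{p\in\delta(I,x)\cap F}\WI(x,p)\otimes\rho(p),
\]
an empty sum being $\zero$. Two WFAs $A$ and $B$ are \emph{equivalent}
if $A(x)=B(x)$ for all $x$.

\section{$\RR$-Pre-disambiguation of weighted automata}
\label{sec:predis}

\subsection{Admissible relations}

States $p$ and $q$ \emph{share a future} if some string labels both a
path from $p$ to $F$ and a path from $q$ to $F$. A relation $\RR$ on $Q$
is \emph{admissible} if it satisfies two conditions:
\begin{description}
\item[(R1)] if $p$ and $q$ share a future, then $p\R q$;
\item[(R2)] if $p'\in\delta(p,x)$, $q'\in\delta(q,x)$ and $p'\R q'$,
then $p\R q$.
\end{description}
Sharing a future is an admissible relation, denoted by $\RR^*$, and so
is the complete relation. Fix an admissible $\RR$ and write
$\delta_q(U,x)=\{p\in\delta(U,x)\colon p\R q\}$.

\subsection{Construction}

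We recall the construction of \cite{MR2014}. For $q\in\delta(I,x)$, put
$\mu(x,q)=\WI(x,\delta_q(I,x))$. The weighted subset $s=s(x,q)$ has
underlying set $\Set(s)=\delta_q(I,x)$ and gives each $p\in\Set(s)$ the
weight $s(p)=\mu(x,q)^{-1}\otimes\WI(x,p)$. Thus
\begin{equation}
\label{eq:res}
\WI(x,p)=\mu(x,q)\otimes s(p)\qquad(p\in\Set(s)).
\end{equation}
We abbreviate the pair $(q,s(x,q))$ as $\st xq$ and call $q$ its
\emph{head}. Different strings may give the same pair. The automaton
$A'=(\Sigma,Q',I',F',E',\lambda',\rho')$ is given by
\begin{align*}
Q'&=\{\st xq\colon x\in\Sigma^*,\ q\in\delta(I,x)\},\\
I'&=\{\st\e q\colon q\in I\},&
\lambda'(q,s)&=\bigoplus_{p\in\Set(s)}\lambda(p),\\
F'&=\{(q,s)\in Q'\colon q\in F\},&
\rho'(q,s)&=\bigoplus_{p\in\Set(s)\cap F}s(p)\otimes\rho(p),
\end{align*}
and by the following transitions. For $q\in\delta(I,x)$, $a\in\Sigma$
and $q'\in\delta(q,a)$, let $s=s(x,q)$, $s'=s(xa,q')$, and
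\begin{equation}
\label{eq:cw}
c(p')=\bigoplus_{p\in\Set(s)}s(p)\otimes W(p,a,p'),
\qquad
w=\bigoplus_{p'\in\Set(s')}c(p').
\end{equation}
The set $E'$ consists of the transitions $(\st xq,a,w,\st{xa}{q'})$ so
obtained for which $s'(p')=w^{-1}\otimes c(p')$ for all
$p'\in\Set(s')$. We will see that this last condition always holds.

The WFA $A$ is \emph{$\RR$-pre-disambiguable} if the construction is
defined and $Q'$ is finite. Being defined means that the quotients
$s(p)$ make sense, that is, $\mu(x,q)\neq\zero$ whenever
$\delta_q(I,x)\neq\emptyset$.

\subsection{Properties of the resulting WFA}

Let $A$ be $\RR$-pre-disambiguable.

\begin{lemma}
\label{lem:step}
Let $q\in\delta(I,x)$ and $a\in\Sigma$. The state $\st xq$ has exactly
one $a$-transition for each $q'\in\delta(q,a)$, and no others. This
transition leads to $\st{xa}{q'}$, and its weight $w$ satisfies
$\mu(x,q)\otimes w=\mu(xa,q')$.
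\end{lemma}

\begin{proof}
Fix $q'\in\delta(q,a)$ and use the notation of \eqref{eq:cw}. By (R2), a
path labeled $xa$ from $I$ to a state $p'$ with $p'\R q'$ is in
$\Set(s)$ after reading $x$. Hence $\Set(s')=\delta_{q'}(\Set(s),a)$
and, by \eqref{eq:res},
\[
\WI(xa,p')=\mu(x,q)\otimes c(p')\qquad(p'\in\Set(s')).
\]
Summing over $p'$ gives $\mu(xa,q')=\mu(x,q)\otimes w$. For
$p'\in\Set(s')$ we therefore have $w\neq\zero$ and
\[
\mu(xa,q')\otimes\big(w^{-1}\otimes c(p')\big)
=\mu(x,q)\otimes c(p')=\WI(xa,p').
\]
Quotients are unique, so $s'(p')=w^{-1}\otimes c(p')$ and the transition
is in $E'$. We have expressed $\Set(s')$, $w$ and $s'$ in terms of $s$,
$a$ and $q'$ alone, so any string $y$ with $\st yq=\st xq$ yields the
same transition.\qed
\end{proof}

\begin{proposition}
\label{prop:paths}
The states of $A'$ reached from $I'$ by $x$ are the states $\st xq$ with
$q\in\delta(I,x)$. If $\pi$ is an accepting path of $A'$ labeled $x$ and
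ending at $u$, then $A$ accepts $x$ and $\wI[\pi]\otimes\rho'(u)=A(x)$.
\end{proposition}

\begin{proof}
Since $\lambda'(\st\e q)=\mu(\e,q)$, Lemma~\ref{lem:step} and induction
on $x$ give the first claim, and show that every path $\pi$ labeled $x$
from $I'$ to $\st xq$ has $\wI[\pi]=\mu(x,q)$. If $\st xq$ is final,
then $q\in\delta(I,x)\cap F$. All final states share the future $\e$, so
(R1) gives $\delta_q(I,x)\cap F=\delta(I,x)\cap F$. By \eqref{eq:res},
$\mu(x,q)\otimes\rho'(\st xq)$ is then the sum defining $A(x)$.\qed
\end{proof}

\section{Disambiguation algorithm}
\label{sec:dis}

Two states of $A'$ are \emph{co-reachable} if some string leads from
$I'$ to both. For $v\in Q'$ and $a\in\Sigma$, let $\LL(v,a)$ list the
states having an $a$-transition to $v$, and let $\FF$ list the final
states. Each list is sorted by head, with ties broken arbitrarily.

A list is \emph{processed} from left to right. A member is
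\emph{discarded} if it is co-reachable with an earlier member that was
kept, and is \emph{kept} otherwise. Discarding a member of $\LL(v,a)$
removes its $a$-transition to $v$. Discarding a member of $\FF$ makes it
non-final. The algorithm \Dis\ of \cite{MR2014} constructs $A'$,
processes all the lists, and returns the resulting WFA $B$.

\begin{theorem}[Mohri and Riley {\cite[Theorem 1]{MR2014}}]
\label{th:main}
If $A$ is $\RR$-pre-disambiguable, then the WFA $B$ returned by \Dis\ is
unambiguous and equivalent to $A$.
\end{theorem}

\begin{proof}
Let $x=a_1\cdots a_n$ and $x_i=a_1\cdots a_i$. Accepting paths of $B$
are accepting paths of $A'$. By Proposition~\ref{prop:paths}, it
suffices to show that $B$ has at most one accepting path labeled $x$,
and at least one if $A$ accepts $x$.

\smallskip\noindent\emph{At most one.}
By Lemma~\ref{lem:step}, a path is determined by its label and its
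states. Given two distinct accepting paths of $B$ labeled $x$, consider
the last position $i$ at which their states differ. These two states are
both reached by $x_i$. They are kept members of the same list: $\FF$ if
$i=n$, and otherwise $\LL(v,a_{i+1})$, where $v$ is the common next
state. But the later of the two would then have been discarded.

\smallskip\noindent\emph{At least one.}
Suppose that $A$ accepts $x$. Choose states backward:
\begin{align*}
q_n&=\min\big(\delta(I,x)\cap F\big),\\
q_i&=\min\{p\in\delta(I,x_i)\colon q_{i+1}\in\delta(p,a_{i+1})\}
\qquad(i=n-1,\ldots,0).
\end{align*}
These sets are non-empty, and by Lemma~\ref{lem:step} the states
$u_i=\st{x_i}{q_i}$ form an accepting path of $A'$. This path survives
unless some $u_i$ is discarded from its list, which is
$\LL(u_{i+1},a_{i+1})$ if $i<n$ and $\FF$ if $i=n$.

Suppose that $u_i$ is discarded. Then some string $y$ reaches both $u_i$
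and an earlier member of that list. By Proposition~\ref{prop:paths},
these states are $u_i=\st y{q_i}$ and $\st yr$ for some
$r\in\delta(I,y)$. They are distinct and the list is sorted, so $r<q_i$.
Since $\st yr$ is in the list, $r$ has an $a_{i+1}$-transition to
$q_{i+1}$, or is final if $i=n$. So $r$ and $q_i$ share the future
$a_{i+1}\cdots a_n$, and (R1) gives
\[
r\in\Set(s(y,q_i))=\Set(s(x_i,q_i))\subseteq\delta(I,x_i),
\]
where the equality holds because $\st y{q_i}=u_i=\st{x_i}{q_i}$. Thus
$r$ belongs to the set of which $q_i$ is the minimum, contradicting
$r<q_i$.\qed
\end{proof}

The proof uses only two facts about processing. A discarded member is
co-reachable in $A'$ with an earlier member, and two members kept in the
same list are never co-reachable in $B$. Both remain true if
co-reachability is tested in the partly pruned automaton, whatever the
order in which the lists are taken. Both also hold for the relaxed rule
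of a footnote in \cite{MR2014}, which does not require the earlier
member to have been kept. The proof therefore covers these variants too.

The same idea describes $B$ explicitly. In the next statement $\RR$ is
reflexive, as in \cite{MR2014}; this follows from (R1) when every state
can reach $F$.

\begin{corollary}
\label{cor:local}
Let $T=F$ for the list $\FF$, and $T=\{p\colon q_0\in\delta(p,a)\}$ for
a list $\LL((q_0,s_0),a)$. A member $(q,s)$ of the list is kept if and
only if $q=\min(\Set(s)\cap T)$.
\end{corollary}

\begin{proof}
Any two states of $T$ are in relation, by (R1) in the first case and by
(R2) applied to $q_0\R q_0$ in the second. So if $x$ reaches a member
$(q,s)$, then $\Set(s)\cap T=\delta(I,x)\cap T$. By Lemma~\ref{lem:step}
and Proposition~\ref{prop:paths}, the members reached by $x$ are then
exactly the states $\st xp$ with $p\in\Set(s)\cap T$. Let $r$ be the
minimum of this set, which does not depend on $x$. If $q=r$, no earlier
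member is co-reachable with $(q,s)$, so it is kept. Otherwise $\st xr$
is an earlier co-reachable member, which is kept by the case just
treated, so $(q,s)$ is discarded.\qed
\end{proof}

The removal stage thus needs neither the lists nor a co-reachability
test. Each transition can be kept or dropped at the moment it is
created.

\begin{remark}
\label{rem:order}
The theorem fails for unsorted lists. Take $\RR=\RR^*$ and the
unweighted automaton with initial state $0$, final state $5$,
$\delta(0,a)=\{1,2,3\}$, $\delta(0,b)=\{1,2\}$ and
$\delta(0,c)=\{1,2,4\}$, and with transitions to $5$ labeled $d$ from
$1$ and $2$, $e$ from $1$ and $3$, and $f$ from $2$ and $4$. The list of
$d$-predecessors of the final state of $A'$ has four members: $\st a1$,
$\st c2$, $\st b1=\st c1$ and $\st b2=\st a2$. Processed in this order,
the first two are kept and the last two are discarded, so the string
$bd$ is lost.
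\end{remark}

\section{Sufficient conditions}
\label{sec:sufficient}

We now consider the tropical semiring
$(\mathbb R_+\cup\{+\infty\},\min,+,+\infty,0)$. Initial weights and
transition weights are taken to be finite, so that the construction of
$A'$ is defined.

\begin{definition}[\cite{MR2014}]
A WFA has the \emph{$\RR$-weak twins property} if $W(p,y,p)=W(q,y,q)$
whenever $p\R q$, some string leads from $I$ to both $p$ and $q$, and
$y$ labels a cycle at each of them.
\end{definition}

The next two statements are Theorems 2 and 3 of \cite{MR2014}. With
Theorem~\ref{th:main}, they show that \Dis\ succeeds on all acyclic
tropical WFAs and on all those that weighted determinization can handle.

\begin{theorem}
\label{th:twins}
A tropical WFA with the $\RR$-weak twins property is
$\RR$-pre-disambiguable.
\end{theorem}

\begin{theorem}
\label{th:det}
A tropical WFA on which the determinization algorithm of
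\cite{Mohri1997} halts is $\RR$-pre-disambiguable.
\end{theorem}

As in \cite{Mohri1997,MR2014}, the proof of Theorem~\ref{th:twins}
compares cycles on two shortest paths. We do not delete the cycles one
after another, so we need not know that the shortened paths are still
shortest.

\section{Conclusion}

The correctness of the Mohri--Riley algorithm follows from two facts.
Path weights in the pre-disambiguated automaton telescope, so any
accepting path may stand for its label. The accepting path that is least
when read backward has no smaller competitor at any step, so the removal
stage leaves it intact. The second fact involves no weights, and it also
reduces the removal stage to the local test of
Corollary~\ref{cor:local}.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{th:twins}}

\begin{proof}
Let $\Delta$ be the finite set of sums of at most $|Q|^2$ terms, each
term being a difference of two initial weights or of two transition
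weights. Let $q\in\delta(I,x)$ and $p\in\delta_q(I,x)$. We claim that
$D(p)=\WI(x,p)-\WI(x,q)$ lies in $\Delta$.

Take paths labeled $x$ from $I$ to $p$ and from $I$ to $q$, each
minimizing $\wI$, with states $p_0,\ldots,p_n$ and $q_0,\ldots,q_n$. By
(R2), $p_i\R q_i$ for all $i$. Let $d_i$ be the difference between the
values of $\wI$ on their prefixes of length $i$, so that $d_n=D(p)$.
Suppose that $(p_i,q_i)=(p_j,q_j)$ with $i<j$. The portions between $i$
and $j$ are cycles with a common label $y$, and they have minimal weight
since the two paths do. Hence
\[
d_j-d_i=W(p_i,y,p_i)-W(q_i,y,q_i)=0.
\]
So the $d_i$ take at most $|Q|^2$ values. In the graph on these values
with edges $d_{i-1}\to d_i$, a simple path from $d_0$ to $d_n$ has fewer
than $|Q|^2$ edges. Each edge adds a difference of two transition
weights, and $d_0$ is a difference of two initial weights. This proves
the claim.

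The weight of $p$ in $s(x,q)$ is
$D(p)-\min_{r\in\delta_q(I,x)}D(r)$, a difference of two elements of
$\Delta$. There are thus finitely many weighted subsets, and $Q'$ is
finite.\qed
\end{proof}

\section{Proof of Theorem~\ref{th:det}}

\begin{proof}
The states built by determinization are the weighted subsets
\[
S(x)=\{(p,\WI(x,p)-\WI(x,Q))\colon p\in\delta(I,x)\},
\]
so there are finitely many of these. The subset $s(x,q)$ is obtained
from $S(x)$ by retaining the states $p$ with $p\R q$ and subtracting the
least retained weight from each retained weight. Hence $\st xq$ is
determined by $q$ and $S(x)$, and $Q'$ is finite.\qed
\end{proof}

\end{document}
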